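\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm, right=3cm, bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bt}{{\boldsymbol\theta}}
\newcommand{\HomS}{{\rm Hom}_{\mathbb{S}}(\Pi,G)}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\MB}{\mathcal{M}_{\rm B}}
\newcommand{\dloc}{\deg^{\rm loc}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[The Moduli Space of Filtered Stokes G-local Systems]{A Short Construction of the Moduli Space of Filtered Stokes G-local Systems on Curves}
\author{Claude}
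\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Sun state that degree zero semistable filtered Stokes $G$-local systems on a curve have a quasi-projective moduli space. We give a short proof for every connected complex reductive group, all rational weights and all irregular types, ramified or not. The group $G$ acts on a single affine cone, and one weight computation reduces semistability, $S$-equivalence and stability to the Hilbert--Mumford theorem. The construction also shows that the moduli space is projective over the wild character variety. Two examples explain why the filtrations and the exponential tori have to be kept as part of the data.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
In Simpson's nonabelian Hodge correspondence on a punctured curve \cite{Sim90}, a Betti object is a local system with a weighted filtration at each puncture. For a reductive structure group, the filtration becomes a weighted parabolic subgroup containing the local monodromy \cite{Boa11}. Once irregular singularities are allowed, as in the work of Biquard--Boalch \cite{BB04}, local systems give way to Stokes local systems. Their moduli spaces for zero weights are the wild character varieties of Boalch and Boalch--Yamakawa \cite{Boa14,BY15}. For nonzero weights a stable object may be reducible, and an affine quotient no longer suffices.

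Yamakawa treated filtered local systems on $\mathbb{P}^1$ by means of quivers \cite{Yam08}. Huang and Sun treated reductive groups and arbitrary genus, first in the tame case \cite{HS23} and then in the wild case \cite{HS24}, which is the one needed for their correspondence \cite{HS22}. The argument of \cite{HS24} passes through two auxiliary finitely presented groups and a chain of fiber products, enlarges $G$ by a Levi subgroup at each puncture, and applies King's criterion \cite{King94}. It must then match cocharacters of $G$ with those of the Levi subgroups, reduce to semisimple groups, and embed $G$ in a general linear group to handle $S$-equivalence. The proof given here needs none of these steps.

\subsection{Main result}
Throughout, $G$ is a connected complex reductive group, $T$ is a maximal torus, and $X_{\bD}$ is the complement of a finite set $\bD$ in a connected smooth projective complex curve $X$. Each $x\in\bD$ carries an irregular type $Q_x$, possibly ramified, and a weight $\theta_x$, that is, a rational cocharacter of $T$. We write $\bQ$ and $\bt$ for these collections. The following is the main theorem of Huang and Sun \cite[Theorems 1.1 and 3.10]{HS24}, with projectivity added.

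\begin{thm}[Theorem \ref{thm_moduli}]
Degree zero $R$-semistable $\bt$-filtered Stokes $G$-local systems with irregular type $\bQ$ on $X_{\bD}$ have a quasi-projective moduli space $\MB(X_{\bD},G,\bQ,\bt)$, which is projective over the wild character variety. Its points are the $S$-equivalence classes, and the isomorphism classes of $R$-stable objects form an open subset.
\end{thm}

Two points in the definitions of \cite{HS24} need correction. We keep the filtration at each puncture as part of the object, as in \cite{Sim90,Boa11}, whereas \cite{HS24} only asks that one exist. We also keep the grading along each boundary circle and ask parabolic reductions to respect it, as in \cite{Boa14,BY23}, whereas \cite{HS24} loses it on passing to a single base point. If the definitions of \cite{HS24} are read literally on either point, the statement fails (\S\ref{subsect_trivial_weight} and \S\ref{subsect_EH}). Neither correction restricts $G$, $X$, $\bQ$ or $\bt$.

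In \S\ref{sect_rep}, we record each grading by one element of $G$, so that Stokes $G$-local systems become the conjugacy classes in a closed subset of $G^N$. In \S\ref{sect_moduli}, we record all the filtrations by one vector $v$ in a representation of $G$. The degree attached to a cocharacter $\lambda$ is then, up to a constant factor, the order of vanishing of $\lambda(t)v$ at $t=0$ (Lemma \ref{lem_weight}), and the theorem follows. The examples in \S\ref{sect_eg} are not used in the proof.

The ingredients have the following sources. The exponential torus is due to Ramis (see \cite{MR91}). Its role in stability comes from \cite[\S9]{Boa14} and \cite{BY23}, which extend Richardson's work on tuples \cite{Rich88} and settle the case $\bt=0$. Weight computations on flag varieties go back to Mumford \cite{MFK94}; see \cite{BK06} for general $G$. Shu uses a polarized product of flag varieties to construct the moduli space for ${\rm GL}_n(\C)$ and $\bQ=0$ \cite[\S2.5]{Shu26}, and this is the construction closest to ours. The description of GIT equivalence by limits of weight zero is in \cite[\S2]{King94}. Our contribution is to combine these ideas into one direct argument for all $G$, $\bQ$ and $\bt$.

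\section{Stokes G-representations}\label{sect_rep}

We recall the monodromy description of Stokes $G$-local systems in \S\ref{subsect_Stokes} and rewrite it in \S\ref{subsect_closed} so that only $G$ acts. Varieties are reduced, but may be reducible or empty. Standard structure theory of reductive groups \cite{Bor91} is used without comment.

\subsection{Stokes G-local Systems}\label{subsect_Stokes}
An irregular type $Q_x$ is a polynomial without constant term in $z^{-1/r}$, for some $r\geq1$, with coefficients in ${\rm Lie}(T)$. Its \emph{exponential torus} $T_x$ is the smallest subtorus of $T$ whose Lie algebra contains these coefficients. The centralizer $H_x$ of $Q_x$ in $G$ is also the centralizer of $T_x$.

The irregular type determines a set $H(\partial_x)$ of formal monodromies, which is a coset of $H_x$ in its normalizer. It also determines a finite set $\mathbb{A}_x$ of anti-Stokes directions and, for $d\in\mathbb{A}_x$, a closed unipotent subgroup $\mathbb{S}{\rm to}_d$ normalized by $H_x$. Let $g_X$ be the genus of $X$ and put $N=2g_X+\sum_x(2+\#\mathbb{A}_x)$. Denote by $\HomS\subseteq G^N$ the closed subvariety of tuples $(a_i,b_i,c_x,h_x,S_{x,d})$ with
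\[
h_x\in H(\partial_x),\qquad S_{x,d}\in\mathbb{S}{\rm to}_d,\qquad
\prod_{i=1}^{g_X}[a_i,b_i]\prod_{x\in\bD}c_x^{-1}h_x\Big(\prod_{d\in\mathbb{A}_x}S_{x,d}\Big)c_x=1.
\]
With $\bH=\prod_xH_x$, an element $(g,(k_x))\in G\times\bH$ sends such a tuple to
\[
(ga_ig^{-1},\ gb_ig^{-1},\ k_xc_xg^{-1},\ k_xh_xk_x^{-1},\ k_xS_{x,d}k_x^{-1}).
\]
These tuples are the monodromy data of Stokes $G$-local systems with irregular type $\bQ$, framed at an interior point and at one point of each boundary circle. The action changes the framings, so its orbits are the isomorphism classes of Stokes $G$-local systems (\cite[\S8 and Appendix A]{Boa14}, \cite[\S\S4--5]{BY15}). The reader may take this as the definition. The \emph{wild character variety} is $\Spec\C[\HomS]^{G\times\bH}$.

\subsection{A Closed Set of Tuples}\label{subsect_closed}
Choose $t_x\in T_x$ generating a Zariski dense subgroup of $T_x$. Define $\Phi:G^N\to G^N$ by
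\[
\Phi(a_i,b_i,c_x,h_x,S_{x,d})=(a_i,b_i,\tau_x,h'_x,S'_{x,d}):=(a_i,\ b_i,\ c_x^{-1}t_xc_x,\ c_x^{-1}h_xc_x,\ c_x^{-1}S_{x,d}c_x),
\]
and put $\Rep:=\Phi(\HomS)$. The map $\Phi$ is $\bH$-invariant, and it is $G$-equivariant for simultaneous conjugation on the target.

\begin{lem}\label{lem_closed}
The set $\Rep$ is closed in $G^N$, and $\HomS\to\Rep$ is a principal $\bH$-bundle. Hence the $G$-orbits in $\Rep$ are the isomorphism classes of Stokes $G$-local systems with irregular type $\bQ$, and $\Spec\C[\Rep]^G$ is the wild character variety.
\end{lem}

\begin{proof}
The element $t_x$ is semisimple with centralizer $H_x$. So its conjugacy class $C_x$ is closed, and $c\mapsto c^{-1}t_xc$ is a principal $H_x$-bundle $G\to C_x$. In the coordinates $(a_i,b_i,c_x,h'_x,S'_{x,d})$ on its source, $\Phi$ is the product of these maps with an identity map. It is therefore a principal $\bH$-bundle over the closed set $\{\tau_x\in C_x \text{ for all } x\}$. Being closed and $\bH$-invariant, $\HomS$ is the preimage of a closed subset of the base.
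\end{proof}

A parabolic subgroup $P\subseteq G$, possibly $G$ itself, is \emph{compatible} with $\rho\in\Rep$ if $\rho\in P^N$. This means that $P$ contains the monodromy group at the interior base point and the tori $c_x^{-1}T_xc_x$, so that it gives a reduction of the Stokes $G$-local system. If $L$ is a Levi subgroup of such a $P$, we write $\rho_L$ for the image of $\rho$ under $P^N\to L^N$.

\section{Moduli Space of Filtered Stokes G-Local Systems}\label{sect_moduli}

We state the stability condition in \S\ref{subsect_stab}, express it by limits in an affine cone in \S\ref{subsect_cone}, and take the quotient in \S\ref{subsect_moduli}.

\subsection{Stability Condition}\label{subsect_stab}
For a cocharacter $\lambda$ of $G$, let $P_\lambda$ be the parabolic subgroup of those $p$ for which $\lim_{t\to0}\lambda(t)p\lambda(t)^{-1}$ exists. The centralizer $L_\lambda$ of $\lambda$ is a Levi subgroup of $P_\lambda$, and the limit is the projection of $p$ to $L_\lambda$. These groups are defined for rational $\lambda$ by clearing denominators. If $P$ is a parabolic subgroup with Levi subgroup $L$, the $\lambda$ with $(P_\lambda,L_\lambda)=(P,L)$ form a nonempty open cone in the space $E_L$ of rational central cocharacters of $L$.

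Characters are written additively. We allow rational coefficients, which is harmless because all conditions below are homogeneous. A character $\chi$ of $P$ is \emph{dominant} if $\langle\alpha^\vee,\chi\rangle\geq0$ for all roots $\alpha$ of $P$, and \emph{anti-dominant} if $-\chi$ is dominant. The center of $P$ is the center $Z$ of $G$.

\begin{defn}
A \emph{$\bt$-filtered Stokes $G$-representation} is a pair $\xi=(\rho,F)$, where $\rho\in\Rep$ and $F=(F_x)\in\prod_xG/P_{\theta_x}$ satisfies $h'_xF_x=F_x$ for all $x$. These pairs form a closed $G$-invariant subvariety
\[
\Rep_\bt\subseteq G^N\times\prod_{x\in\bD}G/P_{\theta_x}.
\]
\end{defn}

Thus $F_x$ is the coset of an element conjugating the formal monodromy into $P_{\theta_x}$, or equivalently a flat reduction to $P_{\theta_x}$ along the boundary circle at $x$. A Stokes $G$-local system with such reductions is called \emph{$\bt$-filtered}. By Lemma \ref{lem_closed}, the isomorphism classes of these objects are the $G$-orbits in $\Rep_\bt$.

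Let $P$ be a parabolic subgroup. It shares a maximal torus with the stabilizer of $F_x$, so we can write $F_x=g_xP_{\theta_x}$ with $g_xTg_x^{-1}\subseteq P$. For a character $\chi$ of $P$, set
\[
\dloc\xi(P,\chi):=\sum_{x\in\bD}\langle g_x\theta_xg_x^{-1},\chi\rangle .
\]
Given a Levi subgroup $L$ of $P$, choose $u_x$ in the unipotent radical of $P$ with $u_xg_xT(u_xg_x)^{-1}\subseteq L$, and set $F_L:=(u_xF_x)_{x\in\bD}$. If $P$ is compatible with $\rho$, put $\xi_L:=(\rho_L,F_L)$. Lemma \ref{lem_weight} will show that the choices of $g_x$ and $u_x$ do not matter.

The next definition is that of \cite[\S3.1]{HS24}, which is modeled on Ramanathan's \cite{Ram75}.

\begin{defn}\label{defn_stab}
Let $\xi\in\Rep_\bt$.
\begin{enumerate}
\item It has \emph{degree zero} if $\dloc\xi(G,\chi)=0$ for all characters $\chi$ of $G$.
\item It is \emph{$R$-semistable} (resp. \emph{$R$-stable}) if $\dloc\xi(P,\chi)\geq0$ (resp. $>0$) whenever $P\neq G$ is compatible and $\chi\neq0$ is an anti-dominant character of $P$ trivial on $Z$.
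\item A compatible $P$ is \emph{admissible} if $\dloc\xi(P,\chi)=0$ for all characters $\chi$ of $P$ trivial on $Z$.
\end{enumerate}
Two $R$-semistable points $\xi_1,\xi_2$ are \emph{$S$-equivalent} if $(\xi_1)_{L_1}$ and $(\xi_2)_{L_2}$ are $G$-conjugate for some Levi subgroups $L_i$ of parabolic subgroups admissible for $\xi_i$.
\end{defn}

\subsection{An Affine Cone}\label{subsect_cone}
Fix a Weyl-invariant positive definite rational form $(\cdot,\cdot)$ on the rational cocharacters of $T$, and carry it to every maximal torus by conjugation. For a root $\alpha$, the numbers $(\lambda,\alpha^\vee)$ and $\langle\lambda,\alpha\rangle$ have the same sign. So for any rational cocharacter $\lambda$ of $G$, there is a dominant character $\chi_\lambda$ of $P_\lambda$ restricting to $(\lambda,\cdot)$ on each maximal torus of $L_\lambda$. We put
\[
\delta_\xi(\lambda):=\dloc\xi(P_\lambda,\chi_\lambda),
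\]
and call $\lambda$ \emph{compatible} if $P_\lambda$ is.

Choose an integer $m>0$ such that each $\omega_x:=m(\theta_x,\cdot)$ is an integral character of $T$. Let $V_x$ be the irreducible representation of highest weight $\omega_x$, with respect to a Borel subgroup lying between $T$ and $P_{\theta_x}$. The stabilizer of its highest weight line is $P_{\theta_x}$. With $V=\bigotimes_xV_x$, the Segre map gives an equivariant closed embedding $F\mapsto\ell_F$ of $\prod_xG/P_{\theta_x}$ into the space of lines $\mathbb{P}(V)$. Define
\[
Y:=\{(\rho,v)\in G^N\times V \mid v\in\ell_F\text{ for some }(\rho,F)\in\Rep_\bt\},\qquad Y_0:=Y\cap\{v=0\}.
\]
Since flag varieties are complete, $Y$ is closed in $G^N\times V$. It is thus an affine $G$-variety, and scaling $v$ commutes with $G$. A point $(\rho,v)$ with $0\neq v\in\ell_F$ is called a \emph{lift} of $(\rho,F)$.

\begin{lem}\label{lem_weight}
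Let $y=(\rho,v)$ be a lift of $\xi=(\rho,F)$, let $\lambda:\mathbb{G}_m\to G$ be a cocharacter, and put $L=L_\lambda$. Then
\begin{equation}\label{eq_weight}\tag{$\ast$}
\lim_{t\to0}\,t^{-m\delta_\xi(\lambda)}\lambda(t)v\quad\text{exists and spans }\ell_{F_L}.
\end{equation}
Consequently, $\lim_{t\to0}\lambda(t)y$ exists if and only if $\lambda$ is compatible and $\delta_\xi(\lambda)\geq0$. This limit lies in $Y_0$ if $\delta_\xi(\lambda)>0$, and is a lift of $\xi_L$ if $\delta_\xi(\lambda)=0$.
\end{lem}

\begin{proof}
Write $v=\bigotimes_xv_x$, and make any choice of $g_x,u_x$ for $(P_\lambda,L)$. Put $n_x=u_xg_x$. The maximal torus $n_xTn_x^{-1}$ of $L$ contains the image of $\lambda$, and $u_xv_x$ is the translate by $n_x$ of a vector of weight $\omega_x$. Hence $\lambda(t)$ multiplies $u_xv_x$ by $t^{e_x}$, where
\[
e_x=m(\theta_x,n_x^{-1}\lambda n_x)=m\langle n_x\theta_xn_x^{-1},\chi_\lambda\rangle=m\langle g_x\theta_xg_x^{-1},\chi_\lambda\rangle .
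\]
Therefore
\[
t^{-e_x}\lambda(t)v_x=\big(\lambda(t)u_x^{-1}\lambda(t)^{-1}\big)\,u_xv_x\longrightarrow u_xv_x\qquad(t\to0).
\]
Taking the tensor product over $x$ gives \eqref{eq_weight}. The rest follows because $\lambda(t)\rho\lambda(t)^{-1}$ has a limit exactly when $\rho\in P_\lambda^N$, and the limit is then $\rho_L$.
\end{proof}

Formula \eqref{eq_weight} determines $F_L$ and $\dloc\xi(P,\chi_\lambda)$ without reference to $g_x,u_x$, whenever $(P_\lambda,L_\lambda)=(P,L)$. These $\chi_\lambda$ span the characters of $P$, so the degree and $F_L$ are well defined. For compatible $P$, the point $\xi_L=\lim_{t\to0}\lambda(t)\xi$ lies in the closed set $\Rep_\bt$.

\begin{lem}\label{lem_cochar}
A point $\xi\in\Rep_\bt$ is $R$-semistable of degree zero if and only if $\delta_\xi(\lambda)\leq0$ for all compatible $\lambda$. In that case:
\begin{enumerate}
\item $\xi$ is $R$-stable if and only if every compatible $\lambda$ with $\delta_\xi(\lambda)=0$ is central in $G$;
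\item for compatible $\lambda$, the subgroup $P_\lambda$ is admissible if and only if $\delta_\xi(\lambda)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be compatible, with Levi subgroup $L$. The form identifies $E_L$ with the space of characters of $P$, and $\lambda\in E_L$ gives a dominant character exactly when $P\subseteq P_\lambda$. Such a $\lambda$ is compatible, and $\dloc\xi(P,\chi_\lambda)=\delta_\xi(\lambda)$ because the $g_x$ chosen for $P$ also serve for $P_\lambda$. So the numbers $\delta_\xi(\lambda)$, for compatible $\lambda$, are precisely the degrees of the dominant characters of the compatible parabolic subgroups.

The central $\lambda$ correspond to the characters of $G$. They form a vector space on which $\delta_\xi$ is linear, so $\delta_\xi\leq0$ there if and only if $\xi$ has degree zero. In general, $\chi_\lambda$ is uniquely the sum of a character of $G$ and a dominant character trivial on $Z$, and the second summand vanishes exactly when $\lambda$ is central. This proves the first assertion and (1), and shows that $\delta_\xi(\lambda)=0$ if $P_\lambda$ is admissible.

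Conversely, let $\lambda$ be compatible with $\delta_\xi(\lambda)=0$. Let $\chi$ be a character of $P_\lambda$, corresponding to $\mu\in E_{L_\lambda}$. For small rational $\varepsilon>0$ we have $P_{\lambda\pm\varepsilon\mu}=P_\lambda$, so
\[
0\geq\delta_\xi(\lambda\pm\varepsilon\mu)=\pm\varepsilon\dloc\xi(P_\lambda,\chi).
\]
Hence $P_\lambda$ is admissible.
\end{proof}

\subsection{Moduli Space}\label{subsect_moduli}
Put $A=\C[Y]^G$ and let $\pi:Y\to\Spec A$ be the natural map. By a \emph{limit} of $y\in Y$ we mean a point $\lim_{t\to0}\lambda(t)y$, where $\lambda$ is a cocharacter of $G$, possibly trivial. A limit of $y$ is fixed by $\lambda$ and has the same image as $y$ under $\pi$. We need three classical facts, valid for any complex reductive group acting on any affine variety.
\begin{enumerate}
\item[(a)] The algebra $A$ is finitely generated. The map $\pi$ is surjective, sends closed invariant subsets to closed subsets, and has exactly one closed orbit in each fiber \cite[Chapter 1, \S2]{MFK94}.
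\item[(b)] (Hilbert--Mumford) Every point has a limit in the closed orbit of its fiber (\cite[Theorem 4.2]{Bir71}, \cite[Theorem 1.4]{Kem78}).
\item[(c)] (Matsushima) A point with closed orbit has reductive stabilizer \cite{Mat60}.
\end{enumerate}
Let $Y_1\subseteq Y$ be the set of points whose stabilizer has dimension greater than $\dim Z$. It is closed by semicontinuity, and invariant under $G$ and under scaling.

\begin{prop}\label{prop_equiv}
Let $y$ be a lift of $\xi\in\Rep_\bt$.
\begin{enumerate}
\item The point $\xi$ is $R$-semistable of degree zero if and only if $\pi(y)\notin\pi(Y_0)$.
\item Two such points $\xi_1,\xi_2$ are $S$-equivalent if and only if they have lifts with $\pi(y_1)=\pi(y_2)$.
\item Such a point $\xi$ is $R$-stable if and only if $\pi(y)\notin\pi(Y_1)$, and then $\pi^{-1}(\pi(y))=G\cdot y$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) As $Y_0$ is closed and invariant, it meets a fiber exactly when it contains the closed orbit of that fiber. By (b), we thus have $\pi(y)\in\pi(Y_0)$ if and only if $y$ has a limit in $Y_0$. By Lemma \ref{lem_weight}, this means that $\delta_\xi(\lambda)>0$ for some compatible $\lambda$. Now apply Lemma \ref{lem_cochar}.

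(2) By Lemmas \ref{lem_weight} and \ref{lem_cochar}, a lift $y_i$ of $\xi_i$ has a limit along $\lambda$ exactly when $P_\lambda$ is admissible for $\xi_i$, and the limit is a lift of $(\xi_i)_{L_\lambda}$. So $\xi_1$ and $\xi_2$ are $S$-equivalent if and only if, after rescaling $y_2$, the points $y_1$ and $y_2$ have limits in a common orbit. By (a) and (b), having such limits is equivalent to $\pi(y_1)=\pi(y_2)$.

(3) A central cocharacter $\lambda$ preserves each line $\ell_F$, and by \eqref{eq_weight} it acts there with weight $m\delta_\xi(\lambda)$. Hence the identity component $Z^\circ$ fixes every lift of a degree zero point. By (1), it fixes the fiber through $y$ pointwise.

If $\xi$ is not $R$-stable, the two lemmas give a limit of $y$ along a noncentral $\lambda$. This limit is fixed by $\lambda$ and $Z^\circ$, so it lies in $Y_1$.

If $\xi$ is $R$-stable, then $y$ has limits only along central cocharacters, and these fix $y$. By (b), the orbit $G\cdot y$ is closed, so the stabilizer $G_y$ is reductive by (c). Every cocharacter of $G_y$ gives a limit of $y$ and is therefore central. Thus $Z^\circ$ is a central maximal torus of $G_y^\circ$, which forces $G_y^\circ=Z^\circ$ and $y\notin Y_1$. Finally, any $y'$ in the same fiber has a limit in $G\cdot y$ along some $\lambda$. Since $\lambda$ fixes that limit, it is central. So $\lambda$ fixes $y'$, and $y'\in G\cdot y$. The fiber is therefore $G\cdot y$, and it misses $Y_1$.
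\end{proof}

Grade $A$ by the degree in $v$, and let $\Rep^{ss}_\bt\subseteq\Rep_\bt$ be the set of $R$-semistable points of degree zero.

\begin{thm}\label{thm_moduli}
The variety
\[
\MB(X_{\bD},G,\bQ,\bt):=\Proj A
\]
is projective over the wild character variety, and in particular quasi-projective. It is the moduli space of degree zero $R$-semistable $\bt$-filtered Stokes $G$-local systems with irregular type $\bQ$ on $X_{\bD}$, in the following sense.
\begin{enumerate}
\item The set $\Rep^{ss}_\bt$ is open in $\Rep_\bt$, and $\Proj A$ is its good, hence categorical, quotient by $G$.
\item The fibers of the quotient map are the $S$-equivalence classes.
\item The $R$-stable points form the preimage of an open subset $\MB^s(X_{\bD},G,\bQ,\bt)$, over which the fibers are the isomorphism classes.
\end{enumerate}
\end{thm}

\begin{proof}
The algebra $A$ is reduced and finitely generated, so $\Proj A$ is a variety projective over $\Spec A_0$. Every element of $G$ fixes a point of each $G/P_{\theta_x}$, so $Y_0=\Rep\times\{0\}$ and $A_0=\C[\Rep]^G$. By Lemma \ref{lem_closed}, $\Spec A_0$ is the wild character variety.

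All homogeneous invariants of positive degree vanish at $(\rho,v)$ if and only if $\pi(\rho,v)=\pi(\rho,0)$. So their zero set in $\Spec A$ is $\pi(Y_0)$. By Proposition \ref{prop_equiv}(1), $\Rep^{ss}_\bt$ is then the union of the affine open subsets $\Spec\C[Y]_{(f)}$ of $\Rep_\bt=\Proj\C[Y]$, where $f\in A$ is homogeneous of positive degree. Since $(\C[Y]_{(f)})^G=A_{(f)}$, the map $\Rep^{ss}_\bt\to\Proj A$ is the affine quotient map over each chart $\Spec A_{(f)}$. This is (1).

The points of $\Proj A$ are the scaling orbits in $\Spec A\setminus\pi(Y_0)$, so (2) is Proposition \ref{prop_equiv}(2). The set $\pi(Y_1)$ is closed by (a) and invariant under scaling, so it defines a closed subset of $\Proj A$. Take $\MB^s$ to be the complement. Then (3) is Proposition \ref{prop_equiv}(3).
\end{proof}

\begin{rem}
Apart from the identification of $\Spec A_0$, the proof uses only that $\Rep_\bt$ is closed and $G$-invariant in $G^N\times\prod_xG/P_{\theta_x}$. It therefore applies unchanged under any further closed invariant condition. For instance, one may require the filtrations to be compatible with the gradings, which is the condition $\tau_xF_x=F_x$.
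\end{rem}

\section{Examples}\label{sect_eg}

We compare Theorem \ref{thm_moduli} with the known special cases and justify the two corrections made in the introduction.

\subsection{Trivial Weights}\label{subsect_trivial_weight}
If $\bt=0$, then $Y=\Rep\times\C$ and $\MB$ is the wild character variety. All degrees vanish, so a point is $R$-stable exactly when it has no proper compatible parabolic subgroup. This agrees with \cite[\S9]{Boa14} and \cite{BY23}.

The entries $\tau_x$ cannot be dropped, even in this case. Take $G={\rm SL}_2(\C)$, a curve of genus two with one puncture, and an unramified $Q\neq0$, so that $H=H(\partial)=T$. Let $(a_i,b_i)$ be an irreducible representation of $\pi_1(X)$, let $h=S_d=1$, and let $c\in G$ vary. The centralizer of $(a_i,b_i)$ is $\{\pm1\}$, so $c$ and $c'$ give isomorphic Stokes $G$-local systems only if $Tc=Tc'$. Yet they all have the same irreducible monodromy representation $\rho'=(a_i,b_i,h',S'_d)$. Thus $\rho'$ does not determine the Stokes $G$-local system, contrary to \cite[Proposition 2.18]{HS24}. If $S$-equivalence were read from $\rho'$ alone, these nonisomorphic stable objects would be $S$-equivalent, and (2) and (3) of Theorem \ref{thm_moduli} could not both hold. The particular quotient displayed in \cite[Theorem 3.10]{HS24} is built from $\rho'$, and we do not claim that it agrees with $\Proj A$.

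\subsection{Trivial Irregular Types}
If $\bQ=0$, then $\tau_x=1$ and $\Rep={\rm Hom}(\pi_1(X_{\bD}),G)$, and we obtain a moduli space of filtered $G$-local systems. For $G={\rm GL}_n(\C)$, the flag $F_x$ is a decreasing filtration whose jumps are the entries of $\theta_x$. Let $P$ be the stabilizer of an invariant subspace $W$ and let $\chi=\det_W$, which is dominant. The columns of $g_x$ form a basis adapted to both $W$ and $F_x$, so
\[
\dloc\xi(P,\chi)=\sum_{x\in\bD}\sum_{\beta}\beta\dim{\rm gr}^{\beta}_{F_x}W.
\]
This is Simpson's degree of $W$, and in degree zero Definition \ref{defn_stab} is his stability condition \cite{Sim90}. Both $P_{\theta_x}$ and $P_{-\theta_x}$ occur in \cite[\S3.1]{HS24}; we have used the sign that matches \cite{Sim90}.

\subsection{Eguchi--Hanson Space}\label{subsect_EH}
As in \cite[\S4.3]{HS24}, take $G={\rm SL}_2(\C)$, $(X,\bD)=(\mathbb{P}^1,0)$, an unramified $Q$ with a pole of order three, and $\theta=\alpha^\vee/2$, where $\alpha$ is the positive root. The six Stokes groups are alternately the unipotent radicals of the upper and lower Borel subgroups $B_+$ and $B_-$. For $s\in\C$, define $\rho_s$ by
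\[
S_1=S_3^{-1}=\begin{pmatrix}1&s\\0&1\end{pmatrix},
\]
with $c$, $h$ and the other Stokes matrices trivial. Let $F\in G/P_\theta$ be the fixed point of $B_-$. For $s\neq0$, the only proper compatible parabolic subgroup is $B_+$, and its anti-dominant character $-\alpha$ has degree $\langle-\theta,-\alpha\rangle=1$. So $(\rho_s,F)$ is $R$-stable, although $\rho_s$ is not semisimple. For $s=0$, the subgroup $B_-$ is also compatible, and its anti-dominant character $\alpha$ has degree $-1$. So $(\rho_0,F)$ is not $R$-semistable.

In \cite[\S3.1]{HS24}, no flag is retained, and the degree is computed after conjugating $P$ to contain a fixed Borel subgroup. Read literally, this rule assigns the same degrees to $B_+$ and $B_-$. It makes $\rho_1$ stable, as found in \cite[\S4.3]{HS24}, and hence $\rho_0$ as well. But $\rho_s$ is conjugate to $\rho_1$ for all $s\neq0$, so no invariant morphism to a variety separates $\rho_0$ from $\rho_1$. This is why the flag is kept as part of the object.

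\end{document}
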